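# Eyring–Kramers laws beyond Morse–Bott potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assal, Bony and Michel computed the small eigenvalues of the Witten Laplacian for generic Morse–Bott potentials. We compute them to all orders, with no genericity assumption, for smooth potentials with arbitrary minima and arbitrarily singular saddle sets. We only ask that the Hessian have a negative eigenvalue at the saddles. For every confining real-analytic potential, with no condition on the critical points, we prove that the prefactor is $h^{\alpha+o(1)}$ for some real $\alpha$. Two polynomial examples show that $\alpha$ can be irrational and that iterated logarithms can occur.

## 1. Results

Let $f\in C^\infty(\mathbb R^d;\mathbb R)$ satisfy, outside a compact set,
$$f\ge -C,\qquad |\nabla f|\ge 1/C,\qquad |f''|\le C|\nabla f|^2 .\tag{C}$$
Then $f\ge c|x|$ at infinity, and for small $h$ the essential spectrum of
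$$\Delta_f=-h^2\Delta+|\nabla f|^2-h\Delta f$$
stays away from $0$ [ABM, §1.2]. Let $0=\lambda_1\le\lambda_2\le\cdots$ be its min-max values. We write $L=\log(1/h)$. The constants $c,C>0$, and those implicit in $\asymp$, do not depend on the small parameter $h$.

### Previous results

- For Morse functions, the Eyring–Kramers law is proved in [BGK, HKN] under a genericity assumption, which Michel [Mic] removed.
- For Morse–Bott functions, [ABM, Theorem 1.7] gives a complete expansion under a genericity assumption.
- Degenerate saddles with a normal form in separated variables are treated at leading order by Berglund–Gentz [BG], Avelin–Julin–Viitasaari [AJV] (convex models) and Delande [D] (sums of pure powers).
- Wang and Zhu [WZ] recently found the leading term of the transition time between two singular analytic wells joined by a single nondegenerate saddle.
- For general potentials, the results I know are the Arrhenius law $h\log\lambda_k\to-2S_k$, where the $S_k>0$ are the barrier heights (see [LNV]), and bounds on $\lambda_ke^{2S_k/h}$ by two different powers of $h$ [HKS, Mil].

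### Setting

A *bottom* is a connected component of a set $\{f\le s\}$ on which $f\equiv s$. **Throughout, we assume (C) and that there are finitely many bottoms $m_1,\dots,m_n$, with $n\ge2$.** Finiteness is automatic if $f$ is Morse–Bott or analytic, since the critical set then has finitely many components.

Let $H(x,y)$ be the least $s$ such that $x$ and $y$ lie in one component of $\{f\le s\}$. Fix $x_i\in m_i$ and put
$$H_i=H(\cdot,x_i),\qquad \sigma_{ij}=H(x_i,x_j),\qquad \Sigma=\{\sigma_{ij}:i\ne j\}.$$
For $i\neq j$ we have $\sigma_{ij}>f(m_i)$. Fix $\delta>0$ with $2\delta<\sigma_{ij}-f(m_i)$ for all $i\ne j$, and set
$$B_i=\{H_i<f(m_i)+\delta\},\qquad M_i=\int_{B_i}e^{-2f/h}dx,\qquad |a|_M^2=\sum_iM_ia_i^2 .$$
Thus $B_i$ is the component of $\{f<f(m_i)+\delta\}$ containing $m_i$. For a quadratic form $Q$ on $\mathbb R^n$, let $\nu_1(Q)\le\dots\le\nu_n(Q)$ be its eigenvalues relative to $|\cdot|_M^2$.

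Our first two theorems use the *strict saddle* condition:

**(S)** Every critical point with value in $\Sigma$ is either a local minimum (possibly non-strict), or a point where $f''$ has a negative eigenvalue.

Every Morse–Bott function satisfies (S).

A *well* of level $\sigma\in\Sigma$ is a component $W$ of $\{f<\sigma\}$. In each well choose a bottom $m_{i(W)}$. A *gate* is a nonempty set $\Gamma=\overline W\cap\overline{W'}$, where $W\ne W'$ are wells of the same level. We fix an order of each such pair, regard $\Gamma$ as an edge from $i(W)$ to $i(W')$, and put $D_\Gamma a=a_{i(W)}-a_{i(W')}$.

Under (S), the lowest eigenvalue $-\omega(x)$ of $f''(x)$ is negative and simple near $\Gamma$ (Lemma 7). Let $e(x)$ be a unit eigenvector for it.

**Theorem 1.** *Assume (S). Then $\lambda_n\le e^{-c/h}$ and $\lambda_{n+1}\ge ch^{2d}$. For each $N\geq1$, the explicit Laplace integrals $c_\Gamma^N$ defined in (7) satisfy*
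$$\lambda_k=\nu_k(Q^N)\,\bigl(1+O(h^N)\bigr)\quad(k\le n),\qquad Q^N(a)=\sum_\Gamma c^N_\Gamma\,(D_\Gamma a)^2 .$$
*For any small neighbourhood $U$ of $\Gamma$,*
$$c_\Gamma^N=\bigl(1+O(h^{1/2}L^{3/2})\bigr)\,\frac h\pi\int_U\omega\,\exp\Bigl(-\frac2h\Bigl[f+\frac{(e\cdot\nabla f)^2}{\omega}\Bigr]\Bigr)dx .\tag{1}$$

A gate may be a singular variety or a Cantor set, and $f$ may be flat to infinite order in the directions other than $e$.

**Theorem 2.** *Let $2\le k\le n$.*

*(i) If $f$ is analytic and satisfies (S), then*
$$\lambda_k=(C_k+o(1))\,h^{\alpha_k}L^{\beta_k}e^{-2S_k/h},\qquad C_k>0,\quad \alpha_k\in\mathbb Q,\quad \beta_k\in\mathbb Z .$$
*Moreover, $\lambda_ke^{2S_k/h}$ has a complete expansion $h^{\alpha_k}\sum_{j\ge0}A_j(L)h^{j/q}$, where $q\in\mathbb N$ and the $A_j$ are algebraic functions.*

*(ii) If $f$ is Morse–Bott, generic or not, such an expansion holds with constant $A_j$ and $q=4$.*

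The next theorem needs no hypothesis on the critical points.

**Theorem 3.** *Let $f$ be any real-analytic function satisfying (C). Then $\lambda_{n+1}\ge ch^{2d}$, and for $2\le k\le n$ there is $\alpha_k\in\mathbb R$ such that*
$$\lambda_k=h^{\alpha_k+o(1)}e^{-2S_k/h}.$$

In this generality, both the rationality of $\alpha_k$ and the form $h^\alpha L^\beta$ of the prefactor fail.

**Theorem 4.** *The following polynomials satisfy (C) and have two bottoms. Put $S=-\min f$.*

*(i) For $0<\theta<1$ and $f=(y^2-x^3)^2-\theta x^6+x^8$ on $\mathbb R^2$,*
$$\lambda_2\asymp h\,(hL^7)^{(1-2\theta)/12}\,e^{-2S/h}.$$

*(ii) For $f=\bigl((|z|^2-x^2)^2-4x^2z_1^2\bigr)^2-x^{10}+x^{12}$ on $\mathbb R_x\times\mathbb R_z^5$,*
$$\lambda_2\asymp \frac{h^{3/2}}{L\log L}\,e^{-2S/h}.$$

Theorem 3 gives the existence of $\alpha_k$, not a formula for it. In particular, it does not replace the explicit formulas of [BG, AJV, D] for their models with a degenerate unstable direction.

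**Sources of the methods.** Lemma 5 is a path argument in the style of [HKS]. The error-function ansatz comes from [BEGK, BLM, ABM]. The new point in its use is to expand in powers of $\nabla f$ instead of normal coordinates, so that no structure is needed on the critical set. Theorem 3 rests on Valette's regular vector theorem and on geometrically graded meshes, as in finite element theory. The parameter $\theta$ plays the role of the bi-Lipschitz moduli of Henry and Parusiński [HP].

## 2. Reduction to a form on $\mathbb R^n$

This section does not use (S). Let $d\mu=e^{-2f/h}dx$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The operator $\Delta_f$ is unitarily equivalent to $P=-h^2\Delta+2h\nabla f\cdot\nabla$, whose form is
$$\mathcal E(u)=h^2\int|\nabla u|^2d\mu,\qquad u,\nabla u\in L^2(\mu).$$

The function $H$ is continuous, and $H(x,z)\le\max(H(x,y),H(y,z))$. Every component of $\{f\le s\}$ or $\{f<s\}$ contains a bottom, as one sees by minimizing $f$ on it. So these sets have at most $n$ components, and $f=\min_iH_i$.

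On $B_i$ we have $H_j\ge\sigma_{ij}>f$ for $j\ne i$. Hence the $B_i$ are disjoint, $H_i=f$ on $B_i$, and $f>f(m_i)$ on $B_i\setminus m_i$. Also $M_i\ge ch^{d/2}e^{-2f(m_i)/h}$.

Let $\bar u$ be the convolution of $u$ with a standard mollifier supported in $B(0,h)$, and put $a_i(u)=\bar u(x_i)$. On a fixed large ball $K$, the weight $e^{-2f/h}$ changes by a bounded factor over distances $O(h)$. Therefore
$$\int_K\bigl(|u-\bar u|^2+h^2|\nabla\bar u|^2\bigr)d\mu\le C\mathcal E(u).\tag{2}$$

**Lemma 5.** *For every connected $Z\subset K$,*
$$(\operatorname{osc}_Z\bar u)^2\le Ch^{2-2d}\int_{Z+B(0,Ch)}|\nabla u|^2dx.\tag{3}$$
*Consequently,*
$$\sup_K|\bar u-a_i(u)|^2e^{-2H_i/h}+\int_K|u-a_i(u)|^2e^{-2H_i/h}dx\le Ch^{-2d}\mathcal E(u).\tag{4}$$

*Proof.* The closed cubes of the grid $h\mathbb Z^d$ that meet $Z$ have connected union, and there are $O(h^{-d})$ of them. On such a cube $q$, the oscillation of $\bar u$ is at most $Ch^{1-d/2}\|\nabla u\|_{L^2(q+B(0,h),\,dx)}$. Summing and applying Cauchy–Schwarz gives (3).

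Apply (3), in a larger ball, to the component of $\{f\le H_i(x)\}$ containing $x$ and $x_i$. This bounds the supremum in (4). The bound on the integral then follows from (2) and $H_i\ge f$. ∎

Define $Q(a)=\inf\{\mathcal E(u):a(u)=a\}$.

**Proposition 6.** *$Q$ is a quadratic form. We have $\lambda_n\le e^{-c/h}$, $\lambda_{n+1}\ge ch^{2d}$, and $\lambda_k=\nu_k(Q)(1+O(e^{-c/h}))$ for $k\le n$.*

*Proof.* We first show that, with $a=a(u)$,
$$\Bigl\|u-\sum_ia_i1_{B_i}\Bigr\|\le Ch^{-d}\mathcal E(u)^{1/2}+Ce^{-c/h}|a|_M.\tag{5}$$
Partition $K$ into sets $K_i\supset B_i$ on which $f=H_i$. On $K_i\setminus B_i$ we have $f\ge f(m_i)+\delta$, so $\mu(K_i\setminus B_i)\le e^{-c/h}M_i$. Thus (4) gives the part of (5) over $K$.

Next take a smooth $\eta$ equal to $1$ outside $K$ and to $0$ on a large ball containing the $B_i$. By (C),
$$\mathcal E(\eta u)\ge\int(|\nabla f|^2-h\Delta f)\,\eta^2u^2d\mu\ge c\|\eta u\|^2 .$$
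Hence $\int_{K^c}u^2d\mu\le C\mathcal E(u)+C\int_{K\setminus\bigcup B_i}u^2d\mu$, and (5) follows.

By (5), $\mathcal E(u)\ge ch^{2d}\|u\|^2$ on the subspace $\{a(u)=0\}$, which has codimension $n$. This bounds $\lambda_{n+1}$. It also shows that $Q(a)$ is attained at a unique $u_a$, which is linear in $a$.

Testing with $\sum a_i\chi_i$, where $\chi_i\in C_c^\infty(B_i)$ equals $1$ near $m_i$, gives $Q(a)\le e^{-c/h}|a|_M^2$. Then (5) gives $\|u_a\|=(1+O(e^{-c/h}))|a|_M$. By min-max, $\lambda_k\le\nu_k(Q)(1+O(e^{-c/h}))$.

In particular $\lambda_n$ is exponentially small. So on the span of the first $n$ eigenfunctions, (5) gives $|a(u)|_M=(1+O(e^{-c/h}))\|u\|$. Since $Q(a(u))\le\mathcal E(u)$, min-max gives the reverse inequality. ∎

## 3. Analysis near a gate

In §§3–4 we assume (S).

**Lemma 7.** *(a) Near each point $x_0$ of a gate $\Gamma=\overline W\cap\overline{W'}$ of level $\sigma$, there are coordinates $(y,z)\in\mathbb R\times\mathbb R^{d-1}$ in which*
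$$f=\sigma-y^2+g(z),\quad g\ge0,\quad W=\{y>\sqrt g\},\quad W'=\{y<-\sqrt g\},\quad\Gamma=\{y=g=0\}.$$
*In particular, distinct gates are disjoint, and $f''$ has exactly one negative eigenvalue on $\Gamma$.*

*(b) Any $i\ne j$ are joined by a path of gates of levels at most $\sigma_{ij}$.*

*Proof.* (a) Near a regular point of level $\sigma$, the set $\{f<\sigma\}$ is connected. So $x_0$ is critical. It is not a local minimum, so by (S), $f''(x_0)$ has a unit eigenvector $e_0$ with negative eigenvalue.

Write $x=x_0+te_0+z$ with $z\perp e_0$. The Morse lemma in $t$, with parameter $z$, gives a coordinate $y(t,z)$ with $\partial_ty>0$ and $f=\sigma-y^2+g(z)$. Work in a box $|y|<r$, $|z|<r'$ where $|g|<r^2/4$.

Increasing $|y|$ joins each point of $\{f<\sigma\}$, within that set, to one of the two slabs $\{\pm y>r/2\}$. If $g(z)<0$ for some $z$, the $y$-line through $z$ would join the slabs, contradicting $W\ne W'$. So $g\ge0$. The rest follows, after changing the signs of $e_0$ and $y$ if necessary.

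(b) Let $\sigma=\sigma_{ij}$. The set $\{f\le\sigma\}\setminus\overline{\{f<\sigma\}}$ consists of the local minima of level $\sigma$, and it is open in $\{f\le\sigma\}$. By (S) it is also closed, because a limit of local minima is a critical point with $f''\ge0$.

So the component of $\{f\le\sigma\}$ containing $m_i$ and $m_j$ is a finite union of closures of wells, linked by gates. Two distinct bottoms $m_k,m_l$ in one such well have $\sigma_{kl}<\sigma$. Induction on $\sigma\in\Sigma$ concludes the proof. ∎

Fix a gate $\Gamma$. Orient $e$ on $\Gamma$ so that it points into $W$. By (a) this choice is continuous, so it extends to a neighbourhood of $\Gamma$. There $\omega$ and $e$ are smooth, and they are analytic if $f$ is. Put
$$\ell_*=-\sqrt{2/\omega}\;e\cdot\nabla f,\qquad \phi_*=f-\sigma+\ell_*^2/2 .$$

**Lemma 8.** *Let $\ell_0=\ell_*+O(|\nabla f|^2)$ and $\phi=f-\sigma+\ell_0^2/2$. Near $\Gamma$ we have $\phi\ge c|\nabla f|^2$, and $\phi$ vanishes exactly on $\Gamma$. Moreover, near $\Gamma$, $\ell_0>0$ on $\overline W\setminus\Gamma$ and $\ell_0<0$ on $\overline{W'}\setminus\Gamma$.*

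*Proof.* Use the coordinates above at $x_0\in\Gamma$. Since $g\ge0$ is smooth, $|\nabla g|^2\le Cg$ near $0$. Hence $|\nabla f|^2\le C(y^2+g)$.

At $x_0$ we have $dz(e)=0$ and $dy(e)=\sqrt{\omega/2}$. Since $e\cdot\nabla f=-2y\,dy(e)+\nabla g\cdot dz(e)$, it follows that as $x\to x_0$,
$$\ell_0=2y+o\bigl(\sqrt{y^2+g}\bigr),\qquad \phi=(1+o(1))(y^2+g).$$
This proves the claims near $x_0$, and $\Gamma$ is compact. ∎

Let $\Phi$ be the standard normal distribution function. For $v=\Phi(\ell/\sqrt h)$, a direct computation gives
$$Pv=\sqrt{h/2\pi}\;w(\ell)\,e^{-\ell^2/2h},\qquad w(\ell)=2\nabla f\cdot\nabla\ell+\ell|\nabla\ell|^2-h\Delta\ell.\tag{6}$$

Give the monomial $p^\alpha h^j$, where $p\in\mathbb R^d$, the weight $|\alpha|+2j$. Let $J^k$ be the space of functions $q(x,\nabla f(x),h)$, where $q(x,p,h)$ is a polynomial in $(p,h)$ whose monomials have weight at least $k$ and whose coefficients are smooth near $\Gamma$. Then $J^kJ^l\subset J^{k+l}$ and $\partial_xJ^k\subset J^{k-1}$.

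**Lemma 9.** *For every $k\ge2$ there is $\ell\in\ell_*+J^2$ with $w(\ell)\in J^k$.*

*Proof.* Since $f''e=-\omega e$, we have $\nabla\ell_*=\sqrt{2\omega}\,e$ modulo $J^1$. So the terms of weight one in $w(\ell_*)$ cancel, which settles $k=2$.

Suppose that $\ell\in\ell_*+J^2$ and $w(\ell)\in J^k$. Let $q(x,p,h)$ be homogeneous of weight $k$, and evaluate it at $p=\nabla f$. The terms of $w(\ell+q)-w(\ell)$ that are nonlinear in $q$ lie in $J^{2k-1}\subset J^{k+1}$. The linear terms are
$$2(\nabla f+\ell\nabla\ell)\cdot\nabla q+|\nabla\ell|^2q-h\Delta q .$$
Now $\nabla f+\ell\nabla\ell=p-2(e\cdot p)e$ modulo $J^2$, and $\nabla q=f''\partial_pq$ modulo $J^k$. Hence $w(\ell+q)=w(\ell)+T_xq$ modulo $J^{k+1}$, where
$$T_x=2(Ap)\cdot\partial_p+2\omega-h\operatorname{tr}\bigl((f'')^2\partial_p^2\bigr),\qquad A=f''+2\omega\,e\otimes e .$$

The operator $T_x$ acts on the finite-dimensional space of polynomials of weight $k$. Its last term raises the degree in $h$, so it is triangular. Its eigenvalues are $2\omega+2\sum_l\alpha_l\kappa_l$, where the $\alpha_l\ge0$ are integers and the $\kappa_l$ are the eigenvalues of $A$.

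On $\Gamma$ we have $A\ge0$ and $\omega>0$. Thus $T_x$ is invertible near $\Gamma$, however large the kernel of $f''$ is. Choose a polynomial representing $w(\ell)$, let $r$ be its part of weight $k$, and take $q=-T_x^{-1}r$. ∎

**The conductances.** Given $N$, take $\ell$ from Lemma 9 with $k=2N+d$. Put $\ell_0=\ell|_{h=0}$ and $v_\Gamma=\Phi(\ell/\sqrt h)$, and let $\phi$ be as in Lemma 8. Choose disjoint small neighbourhoods $U_\Gamma$ of the gates, away from the bottoms, and cutoffs $\chi_\Gamma\in C_c^\infty(U_\Gamma;[0,1])$ equal to $1$ near $\Gamma$. Define
$$c_\Gamma^N=h^2\!\int\chi_\Gamma^2|\nabla v_\Gamma|^2d\mu=\frac h\pi e^{-2\sigma/h}\!\int\chi_\Gamma^2\,b\,e^{-2\phi/h}dx,\qquad b=\tfrac12|\nabla\ell|^2e^{-(\ell^2-\ell_0^2)/h}.\tag{7}$$

The amplitude $b$ is smooth up to $h=0$. Lemma 8, applied to $\ell_*$, gives
$$b=\omega+O(\phi_*^{1/2}+h),\qquad \phi-\phi_*=O(\phi_*^{3/2}).\tag{8}$$
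Since $\phi\le C\operatorname{dist}(\cdot,\Gamma)^2$, we have
$$c_\Gamma^N\ge ch^{1+d/2}e^{-2\sigma/h}.\tag{9}$$
For large $C$, the region $\phi_*>ChL$ therefore contributes a relative error $O(h)$ to the integrals in (1) and (7). Using (8) on its complement proves (1).

We record two more estimates. By Lemmas 8 and 9, $|w(\ell)|\le C(\phi+h)^{k/2}$, and $\phi>0$ on $\operatorname{supp}\nabla\chi_\Gamma$. So (6) and (9) give
$$\bigl\|\chi_\Gamma^2Pv_\Gamma-h^2\nabla(\chi_\Gamma^2)\cdot\nabla v_\Gamma\bigr\|\le Ch^{(k+1)/2}e^{-\sigma/h}\le Ch^N(c_\Gamma^N)^{1/2}.\tag{10}$$
Since $\ell=\ell_0+O(h)$, the Gaussian tail bound gives, on $U_\Gamma$,
$$|v_\Gamma-1_{\{\ell_0>0\}}|\,e^{-f/h}\le Ce^{-(\sigma+\phi)/h}.\tag{11}$$

The proof below loses a factor $h^{-d}$. To absorb it, we carry out Lemma 9 for $2d$ further steps. So **in the definition (7) we take $k=2N+3d$**, and (10) holds with $h^{N+d}$ in place of $h^N$.

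## 4. Proof of Theorem 1

By Proposition 6 and min-max, it suffices to prove that $Q(a)=(1+O(h^N))Q^N(a)$ uniformly in $a$.

**Lower bound.** Let $a(u)=a$. Fix $\Gamma$ and write $i=i(W)$, $j=i(W')$, $v=v_\Gamma$, $\chi=\chi_\Gamma$. We claim that on $U_\Gamma$,
$$v^2e^{-2f/h}\le Ce^{-2H_i/h},\qquad(1-v)^2e^{-2f/h}\le Ce^{-2H_j/h}.\tag{12}$$
By symmetry it is enough to check the first inequality. There are three cases.

- If $f(x)\ge\sigma$, increasing $|y|$ leads downhill into the connected set $\overline W\cup\overline{W'}$. So $H_i(x)=f(x)$.
- If $x\in W$, then $f(x)=H_l(x)$ for some $m_l\subset W$. Since $\sigma_{il}<\sigma$ and $U_\Gamma$ is small, $f(x)>\sigma_{il}$. Again $H_i(x)=f(x)$.
- If $x\in W'$, then $H_i(x)\le\sigma$ and $\ell_0(x)<0$, and we use (11).

Put
$$r=u-a_j-(D_\Gamma a)v=v(u-a_i)+(1-v)(u-a_j).$$
By (4) and (12), $\|r1_{U_\Gamma}\|\le Ch^{-d}\mathcal E(u)^{1/2}$. Integration by parts gives
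$$h^2\!\int\chi^2\nabla v\cdot\nabla u\,d\mu=c^N_\Gamma D_\Gamma a+\int r\,\bigl(\chi^2Pv-h^2\nabla(\chi^2)\cdot\nabla v\bigr)d\mu .$$
By Cauchy–Schwarz and (10),
$$(c_\Gamma^N)^{1/2}|D_\Gamma a|\le\Bigl(h^2\!\int_{U_\Gamma}|\nabla u|^2d\mu\Bigr)^{1/2}+Ch^N\mathcal E(u)^{1/2}.$$
Squaring and summing over the disjoint sets $U_\Gamma$ gives $Q^N(a)\le(1+Ch^N)\mathcal E(u)$.

**Upper bound.** Fix $\sigma\in\Sigma$. Until (13), sums run over the gates of level $\sigma$. Let $O$ be an open neighbourhood of these gates on which $\sum\chi_\Gamma=1$.

By Lemma 7 and its proof, $\{f\le\sigma\}\setminus O$ is the disjoint union of the compact sets $\overline W\setminus O$ and a compact set of local minima. For each well $W$ of level $\sigma$, choose $\theta_W\in C_c^\infty$ that equals $1$ near $\overline W\setminus O$, vanishes near the rest of $\{f\le\sigma\}\setminus O$, and vanishes near the bottoms outside $W$.

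Let $v_{\Gamma,W}$ be $v_\Gamma$, $1-v_\Gamma$ or $0$, according as $W$ is the first well of $\Gamma$, the second, or neither. Set
$$\psi_W=\sum\chi_\Gamma v_{\Gamma,W}+\Bigl(1-\sum\chi_\Gamma\Bigr)\theta_W .$$
Then $\nabla\psi_W=\sum\chi_\Gamma\nabla v_{\Gamma,W}+R_W$, where
$$R_W=\sum(v_{\Gamma,W}-\theta_W)\nabla\chi_\Gamma+\Bigl(1-\sum\chi_\Gamma\Bigr)\nabla\theta_W,\qquad\|R_W\|\le Ce^{-(\sigma+c)/h}.\tag{13}$$

To check this bound, note that $R_W$ is bounded and has fixed compact support, so we may argue near each point. Points with $f>\sigma$ are harmless, and $R_W=0$ on $O$. Near a point of $\{f\le\sigma\}\setminus O$, the function $\theta_W$ is constant. If such a point lies in $\operatorname{supp}\chi_\Gamma$, then $\phi>0$ there, and Lemma 8 and (11) give the bound.

Now let $\widehat W$ be the well of the next higher level in $\Sigma$ that contains $W$. At the top level put $\widehat W=\mathbb R^d$ and $i(\mathbb R^d)=1$. Summing over all wells of all levels, set
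$$u=a_1+\sum_W\bigl(a_{i(W)}-a_{i(\widehat W)}\bigr)\psi_W .$$
The smallest well containing $m_i$ contains no other bottom. So the sum telescopes to $u=a_i$ near $m_i$, and $a(u)=a$.

The two wells of a gate have the same $\widehat W$. Therefore
$$\nabla u=\sum_\Gamma(D_\Gamma a)\chi_\Gamma\nabla v_\Gamma+\sum_W\bigl(a_{i(W)}-a_{i(\widehat W)}\bigr)R_W .$$
The first sum has energy exactly $Q^N(a)$. If $W$ has level $\sigma$, then $\sigma_{i(W)i(\widehat W)}\le\sigma$. By Lemma 7(b) and (9),
$$|a_{i(W)}-a_{i(\widehat W)}|^2\le Ch^{-1-d/2}e^{2\sigma/h}Q^N(a).$$
Together with (13), this gives $\mathcal E(u)\le(1+Ce^{-c/h})Q^N(a)$. ∎

**Recovering the formula of [ABM].** Their genericity assumption implies the following. Whenever several wells lie in one component of $\{f\le\sigma\}$, one of them is strictly deepest, and it borders every gate of that component.

Take $m_{i(W)}$ to be the deepest bottom of $W$. Then $Q^N=\sum_iC_i(a_i-a_{p(i)})^2$, summed over the bottoms other than the global minimum. Here $m_{p(i)}$ is strictly deeper than $m_i$, and $C_i$ is the sum of the $c_\Gamma^N$ over the gates of the largest well in which $m_i$ is deepest.

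Replacing each $a_i$ by $a_i-a_{p(i)}$ changes $|a|_M$ by a factor $1+O(e^{-c/h})$. So the nonzero small eigenvalues are $(1+O(h^N))C_i/M_i$. For Morse–Bott $f$, Laplace's method in (1) and in $M_i$ now gives the prefactor of [ABM, Theorem 1.7].

## 5. Proof of Theorem 2

Consider any form $\sum_\Gamma c_\Gamma(D_\Gamma a)^2$ on a connected graph. Let $E_p$ be the $p$-th elementary symmetric function of its eigenvalues, for $0\le p\le n-1$. By Cauchy–Binet and positivity,
$$E_p\text{ is a sum of terms }\frac{c_{\Gamma_1}\cdots c_{\Gamma_p}}{M_{i_1}\cdots M_{i_p}},\qquad \nu_k\asymp \frac{E_{n-k+1}}{E_{n-k}}\quad(k\ge2).\tag{14}$$
Which terms occur depends only on the graph.

We use a classical consequence of resolution of singularities [AGV, Ch. 7]. Let $\varphi\ge0$ be analytic and nowhere locally constant near a compact set, and let $b$ be smooth and supported in that set. Then $\int be^{-2\varphi/h}dx$ has an expansion $\sum_jh^{j/q}P_j(L)$, with polynomials $P_j$ and with $q$ independent of $b$. For a smooth phase with Morse–Bott zero set, the same holds with $q=2$ and constant $P_j$.

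This applies to $M_ie^{2f(m_i)/h}$. It also applies to $c_\Gamma^Ne^{2\sigma/h}$, with $q$ independent of $N$. Indeed, by (8),
$$e^{-2\phi/h}=e^{-2\phi_*/h}\sum_{j<J}\frac1{j!}\Bigl(\frac{2(\phi_*-\phi)}h\Bigr)^j+O(h^{J/2}),$$
and $\phi_*$ does not depend on $N$. All these expansions are nonzero, by (9) and the lower bound on $M_i$.

In case (i), let $\mathbb K$ be the field of germs at $L=+\infty$ of complex-valued algebraic functions. In case (ii), let $\mathbb K=\mathbb C$. Both fields are algebraically closed. Call a function *expandable* if it has an asymptotic expansion given by a Puiseux series in $h$ over $\mathbb K$.

Apply (14) and Theorem 1 for every $N$. Each elementary symmetric function of $\lambda_2,\dots,\lambda_n$ is then $e^{-s/h}$ times an expandable function, for some $s$. That function is equivalent to $Ch^\alpha L^\beta$ with $\alpha\in\mathbb Q$ and $\beta\in\mathbb Z$. In particular, $\lambda_k\asymp h^{\alpha_k}L^{\beta_k}e^{-2S_k/h}$.

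Fix $k$ and put $z_j=\lambda_je^{2S_k/h}$. Choose $t$ so that the coefficients of
$$\Pi(z)=e^{t/h}\prod_{j=2}^n(z-z_j)$$
are expandable and not all $O(h^\infty)$. By the Newton–Puiseux theorem, the corresponding formal polynomial splits as $\hat c\prod_l(z-\hat z_l)$ with $\hat c\ne0$.

We have $\Pi(z_k)=0$, and $z_k$ is polynomially bounded. So for every $N$ and all small $h$, the number $z_k$ lies within $h^N$ of a long truncation of some $\hat z_l$. Distinct series $\hat z_l$ are separated by a fixed power of $h$. Also $z_k$ is continuous in $h$, since by (C) the forms of $\Delta_f$ have a common domain and depend continuously on $h$. Hence one series $\hat z_l$ serves for all small $h$ and all $N$. So $z_k$ is expandable, which proves (i).

For (ii), it remains to bound the denominators. Each $\hat z_l$ has real coefficients. Otherwise its long truncations $\zeta$ would satisfy $h^C\le|\operatorname{Im}\zeta|\le|\zeta|\le h^{-C}$. As the $z_j$ are real, this would give
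$$|\Pi(\zeta)|\ge h^{C'}e^{t/h}\prod_j(1+|z_j|)\ge h^{C''},$$
with $C''$ independent of the truncation, a contradiction.

The automorphism $h^r\mapsto e^{4\pi ir}h^r$ fixes series in $h^{1/2}$, so it permutes the $\hat z_l$. Therefore $e^{4\pi ir}$ is real for every exponent $r$ that occurs, and $r\in\frac14\mathbb Z$. ∎

## 6. Proof of Theorem 3

From now on (S) is not assumed.

### 6.1. Capacities

For $i\neq j$ put
$$\gamma_{ij}=\inf\{\mathcal E(u):u=1\text{ on }B_i,\ u=0\text{ on }B_j\}.$$
Write $\sigma=\sigma_{ij}$, and fix $\zeta\in C_c^\infty$ equal to $1$ on $\{f\le\sigma+1\}$. We have
$$ch^{2d}\le e^{2\sigma/h}\gamma_{ij}\le C.\tag{15}$$
The lower bound follows from (4). For the upper bound, use $1_W\min(1,(\sigma-f)/h)$, where $W$ is the component of $\{f<\sigma\}$ containing $m_i$.

The *ramp* across an interval is the continuous function that equals $0$ to its left, equals $1$ to its right, and is affine on it.

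**Lemma 10.** $Q(a)\asymp\sum_{i<j}\gamma_{ij}(a_i-a_j)^2$, *uniformly in $a$.*

*Proof.* Let $u_{ij}$ be almost optimal for $\gamma_{ij}$, and let $u_{ii}=0$. The function
$$\max_i\min_j\bigl(a_j+(a_i-a_j)u_{ij}\bigr)$$
equals $a_l$ on each $B_l$. Its energy is at most $\sum_{i,j}(a_i-a_j)^2\mathcal E(u_{ij})$. This is the upper bound.

For the lower bound, it suffices to show that $\gamma_{ij}\le C\mathcal E(u)$ when $a_i(u)=1$ and $a_j(u)=0$. We may assume $\mathcal E(u)\le\gamma_{ij}$. By (4) and (15), $\bar u\ge2/3$ on $B_i$ and $\bar u\le1/3$ on $B_j$.

Let $T$ be the ramp across $[1/3,2/3]$. Then $\zeta T(\bar u)$ is admissible. By (2) its energy is at most $C\mathcal E(u)+Ce^{-2(\sigma+1)/h}$. By (15) the last term is $o(\gamma_{ij})$. ∎

Next we truncate the weight. Let $\Omega$ be a cube containing $\operatorname{supp}\zeta$ in its interior. Choose $r>0$ with $B(x_l,2r)\subset B_l$ for all $l$. With $K_0=2d+2$, set
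$$\rho=\min\bigl(h^{-K_0},\max(h^{K_0},e^{-2(f-\sigma)/h})\bigr),\qquad \rho_l=h^{K_0}+h^{-K_0}(r-|x-x_l|)_+,$$
$$\kappa_{ij}=\inf_{u\in H^1(\Omega)}\int_\Omega\bigl(\rho|\nabla u|^2+\rho_i(u-1)^2+\rho_ju^2\bigr)dx .$$

**Lemma 11.** $\kappa_{ij}\asymp h^{-2}e^{2\sigma/h}\gamma_{ij}$.

*Proof.* Let $u$ be almost optimal for $\gamma_{ij}$, with values in $[0,1]$. Then $|\nabla\bar u|\le C/h$. Testing with $\bar u$ and using (2) gives
$$\kappa_{ij}\le Ch^{-2}e^{2\sigma/h}\gamma_{ij}+Ch^{K_0-2}.$$
By (15), the last term is negligible and $\kappa_{ij}\le Ch^{-2}$.

Conversely, let $u$ be almost optimal for $\kappa_{ij}$. The last two terms of the functional force $\bar u(x_i)\to1$ and $\bar u(x_j)\to0$.

The set $Z=\{f\le\sigma-K_0hL/2\}$ contains $B_i\cup B_j$ and has at most $n$ components. Within distance $Ch$ of it, $\rho\ge ch^{-K_0}$. By (3), the oscillation of $\bar u$ on each component is $O(h)$. So some subinterval of $[1/4,3/4]$ of length $1/(4n+4)$ misses $\bar u(Z)$.

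Let $T$ be the ramp across this subinterval. Then $\zeta T(\bar u)$ is admissible for $\gamma_{ij}$, and its gradient vanishes on $Z$. Outside $Z$ we have $e^{-2(f-\sigma)/h}\le\rho$. Since $\log\rho$ is $C/h$-Lipschitz,
$$\int_{\operatorname{supp}\zeta}\rho|\nabla\bar u|^2dx\le C\int_\Omega\rho|\nabla u|^2dx.$$
Hence $h^{-2}e^{2\sigma/h}\gamma_{ij}\le C\kappa_{ij}+Ce^{-2/h}$. The last term is negligible by (15). ∎

### 6.2. Subanalytic networks have exponents

"Definable" means globally subanalytic. We use the standard closure properties of this class, and the fact that a positive definable function of $\varepsilon$ is equivalent to some $c\varepsilon^r$ as $\varepsilon\to0$. We also use the following theorem.

**Regular vector theorem (Valette).** *Let $A_\varepsilon\subset\mathbb R^k$ be a definable family of sets with empty interior. There are a definable family of uniformly bi-Lipschitz homeomorphisms $\Psi_\varepsilon$ of $\mathbb R^k$, and finitely many definable families of uniformly Lipschitz functions on $\mathbb R^{k-1}$, whose graphs cover $\Psi_\varepsilon(A_\varepsilon)$.*

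This is [V1, Theorem 2.2] (also [V2, Theorem 3.1.4]), combined with the description given there of families with a regular vector as unions of Lipschitz graphs.

A *tame weight* on a cube $\Omega\subset\mathbb R^k$ is a definable function $\rho(\varepsilon,x)$ such that, for some integer $K$ and all small $\varepsilon$,
$$\varepsilon^K\le\rho\le\varepsilon^{-K},\qquad\operatorname{Lip}_x\rho\le\varepsilon^{-K}.$$
A *tame network of dimension $k$* consists of a finite connected multigraph with vertex set $V\sqcup\{\mathbf 0,\mathbf 1\}$, tame weights $\rho_v$ for $v\in V$, and tame weights $\rho_{vw}$ for the edges. Its energy is
$$\mathcal N(u)=\int_\Omega\Bigl(\sum_{v\in V}\rho_v|\nabla u_v|^2+\sum_{vw}\rho_{vw}(u_v-u_w)^2\Bigr)dx,\qquad u_{\mathbf 0}\equiv0,\quad u_{\mathbf 1}\equiv1 .$$
Its *conductance* $\kappa(\varepsilon)$ is the infimum of $\mathcal N$ over $u_v\in H^1(\Omega)$. It is positive because the graph is connected.

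**Proposition 12.** *For every tame network, $\log\kappa(\varepsilon)/\log\varepsilon$ has a finite limit as $\varepsilon\to0$.*

*Proof.* We use induction on $k$. If $k=0$, then $\kappa$ is definable and the claim holds.

Let $k\ge1$. Fix an integer $N\geq1$ and put $\Lambda=\varepsilon^{-1/N}$. Constants below may depend on $N$ but not on $\varepsilon$. We construct a tame network of dimension $k-1$ whose conductance $\kappa'$ satisfies
$$c\Lambda^{-3}\kappa'\le\kappa\le C\Lambda^3\kappa'.\tag{16}$$
By induction, the upper and lower limits of $\log\kappa/\log\varepsilon$ are then finite and differ by at most $6/N$. Since $N$ is arbitrary, this suffices.

*Step 1: straightening.* Extend each weight to $\mathbb R^k$ by repeated reflection in the faces of $\Omega$. Replace the extension $\rho$ by $\max(\chi\rho,\varepsilon^K)$, where $\chi$ is a compactly supported, piecewise affine cutoff with values in $[0,1]$ and equal to $1$ on $\Omega$.

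The new weights are definable, unchanged on $\Omega$, and at most the reflected ones. By restricting and reflecting competitors, the conductance on any domain between $\Omega$ and a fixed ball lies in $[\kappa,C\kappa]$.

Let $A_\varepsilon$ be the union of the boundaries of the open sets $\{\rho>\Lambda^j\}$, over all weights and all integers $|j|\le KN$. It has empty interior. On a connected set that avoids $A_\varepsilon$, each weight varies by a factor at most $\Lambda$.

Apply Valette's theorem, normalized so that $\Psi_\varepsilon(0)=0$. Choose $R$ with $\Psi_\varepsilon(\Omega)\subset[-R,R]^k$ for all $\varepsilon$. Transport the problem to this cube, which changes $\kappa$ by a bounded factor. Truncate the Lipschitz functions at $\pm R$ and order them pointwise.

We may thus assume that $\Omega=\Omega'\times[-R,R]$, and that there are uniformly Lipschitz definable functions
$$-R=\xi_0\le\xi_1\le\dots\le\xi_p=R\quad\text{on }\Omega'$$
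such that each weight varies by a factor at most $\Lambda$ on each vertical segment $\{x'\}\times[\xi_{j-1}(x'),\xi_j(x')]$. The weights remain tame, after increasing $K$.

*Step 2: grading the layers.* Put $\eta=\varepsilon^{2K}$. The weights change by bounded factors over distances $O(\eta)$. Replace $\xi_j$ by $(1-\eta)\xi_j+\eta R(2j/p-1)$. Every layer then has thickness at least $c\eta$, and the weights vary by a factor at most $C\Lambda$ on its vertical segments.

For a layer of thickness $t(x')$, set $s_l=\min(t,\eta\Lambda^l)$ for $0\le l\le J=2KN+1$. Then $s_0\asymp\eta$ and $s_J=t$. Cut the layer into $2J+1$ sublayers with thicknesses proportional to
$$s_0,\ s_1,\ \dots,\ s_J,\ \dots,\ s_1,\ s_0 .$$
The sum $s$ of these numbers lies in $[t,(2J+1)t]$. So the new thicknesses $ts_l/s$ are uniformly Lipschitz and comparable to $s_l$.

Rename all the resulting graphs $\xi_0<\dots<\xi_p$. The number $p$ does not depend on $\varepsilon$. The thicknesses $t_j=\xi_j-\xi_{j-1}$ are tame, and consecutive ones differ by a factor at most $C\Lambda$.

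*Step 3: removing one variable.* For each weight put $\rho^j(x')=\rho(x',\xi_j(x'))$. For functions $U_v^j$ on $\Omega'$, where $1\le j\le p$, define
$$\mathcal N'(U)=\int_{\Omega'}\Bigl(\sum_{v,j}t_j\rho_v^j|\nabla U^j_v|^2+\sum_{v,\,j\ge2}\frac{\rho_v^j}{t_j}(U_v^j-U_v^{j-1})^2+\sum_{vw,\,j}t_j\rho^j_{vw}(U_v^j-U_w^j)^2\Bigr)dx',$$
with $U^j_{\mathbf 0}=0$ and $U^j_{\mathbf 1}=1$. This is a tame network of dimension $k-1$.

Given $U$, put $U_v^0=U_v^1$. Let $u_v$ equal $U_v^j$ on the graph of $\xi_j$ and be affine in $x_k$ between consecutive graphs. Since the $\xi_j$ are uniformly Lipschitz, in layer $j$ we have
$$|\nabla u_v|\le|\nabla U_v^{j-1}|+|\nabla U_v^j|+C|U_v^j-U_v^{j-1}|/t_j .$$
Also $u_v-u_w$ is a convex combination of its values on the two bounding graphs. By Step 2, $\mathcal N(u)\le C\Lambda^3\mathcal N'(U)$.

Conversely, given $u$, put $U_v^j(x')=\int_0^1u_v(x',\xi_{j-1}+\tau t_j)\,d\tau$. The chain rule and Cauchy–Schwarz give
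$$t_j|\nabla U^j_v|^2\le C\int_{\xi_{j-1}}^{\xi_j}|\nabla u_v|^2dx_k,\qquad t_j(U_v^j-U_w^j)^2\le\int_{\xi_{j-1}}^{\xi_j}(u_v-u_w)^2dx_k,$$
$$(U_v^j-U_v^{j-1})^2\le(t_{j-1}+t_j)\int_{\xi_{j-2}}^{\xi_j}|\nabla u_v|^2dx_k .$$
By Step 2, $\mathcal N'(U)\le C\Lambda^3\mathcal N(u)$. This proves (16). ∎

### 6.3. Conclusion

Let $f$ be analytic, and use the parameter $\varepsilon=hL$. The weight in Lemma 11 is $\rho=h^\tau$, where $\tau$ is $2(f-\sigma)/\varepsilon$ truncated to $[-K_0,K_0]$. On $\Omega$, the function $\tau$ is definable in $(\varepsilon,x)$.

Replace the base $h$ by $\varepsilon$ in $\rho$, $\rho_i$ and $\rho_j$. This changes $\kappa_{ij}$ by a factor at most $L^{K_0}$. Next, replace $\tau\mapsto\varepsilon^\tau$ by its piecewise affine interpolant at the points of $\frac1N\mathbb Z$. This costs a factor at most $\varepsilon^{-1/N}$ and produces a tame network in which $V$ has one element.

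By Proposition 12, the upper and lower limits of $\log\kappa_{ij}/\log h$ are finite and differ by at most $2/N$. Since $N$ is arbitrary, they coincide.

By Lemma 11, $\gamma_{ij}=h^{\alpha_{ij}+o(1)}e^{-2\sigma_{ij}/h}$ for some real $\alpha_{ij}$. The masses $M_i$ have the same form, by the Laplace expansion recalled in §5. This form is preserved by sums, products and quotients of positive functions. Proposition 6, Lemma 10 and (14), applied to the complete graph, now prove Theorem 3. ∎

## 7. Proof of Theorem 4

Both examples have two bottoms exchanged by a reflection. By Proposition 6 and Lemma 10, $\lambda_2\asymp\gamma_{12}/M_1$. Write $\mathcal D(u)=h^{-2}\mathcal E(u)$.

The lower bounds come from averaging over tubes. Let $Z(x,s)\in\mathbb R^{d-1}$ be smooth, for $x$ in an interval $I$ and $s\in(0,1)^{d-1}$. Suppose that it is injective in $s$ and that
$$|\partial_xZ|\le C,\qquad|\det\partial_sZ|\ge cJ(x),\qquad f(x,Z)\le V(x)+Ch .$$
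The average $U(x)=\int u(x,Z(x,s))\,ds$ then satisfies
$$|U'(x)|^2\le CJ^{-1}e^{2V/h}\int|\nabla u(x,z)|^2e^{-2f/h}dz.$$
By Cauchy–Schwarz,
$$(\operatorname{osc}_IU)^2\le C\,\mathcal D(u)\int_IJ^{-1}e^{2V/h}dx.\tag{17}$$

### Example (i)

Write $f=(y^2-x^3)^2+V(x)$ with $V=x^8-\theta x^6$. For large $R=|x|+|y|^{1/2}$,
$$xf_x+2yf_y=8(x^8+y^4)+O(R^7).$$
So $|\nabla f|\ge cR^6$, while $f''=O(R^6)$, and (C) holds.

The critical points are the origin, which is not a local minimum, and two nondegenerate minima $(x_*,\pm x_*^{3/2})$, where $x_*=(3\theta/4)^{1/2}$. Hence $M_1\asymp he^{2S/h}$.

Define $x_0>0$ by $x_0^7e^{2x_0^6/h}=h$, so that $x_0^6\sim hL/12$. Put
$$l=h/x_0^5,\qquad w=(h/x_0^3)^{1/2}.$$
Then $l=o(x_0)$, $w=o(x_0^{3/2})$, $x_0^8=o(h)$ and $(l/w)^2=e^{2x_0^6/h}$. Therefore
$$G:=\frac wl\,e^{2\theta x_0^6/h}=\frac lw\,e^{-2(1-\theta)x_0^6/h}=\Bigl(\frac wl\Bigr)^{1-2\theta}\asymp(hL^7)^{(1-2\theta)/12}.$$
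The choice of $x_0$ balances the conductance along the two valleys against the conductance across the ridge $y=0$. It suffices to show that $\inf\mathcal D(u)\asymp G$ over functions equal to $1$ on the upper $B_i$ and $-1$ on the lower one.

*Upper bound.* Take $u=T(x)\max(-1,\min(1,y/w))$, where $T$ is the ramp across $[x_0,x_0+l]$. On that interval $V=-\theta x_0^6+O(h)$ and $\int e^{-2(y^2-x^3)^2/h}dy\le Cw$. So $\partial_xu$ contributes at most $CG$.

For $x\ge x_0$ and $|y|\le w$,
$$f\ge(1-\theta)x^6-2x^3w^2\ge(1-\theta)x_0^6-2h+cx_0^5(x-x_0).$$
So $\partial_yu$ also contributes at most $CG$.

*Lower bound.* On $I=[x_0,x_*]$ use the tubes
$$Z_\pm=\pm\bigl(x^{3/2}+s(h/x^3)^{1/2}\bigr),\qquad J=(h/x^3)^{1/2}.$$
Their averages satisfy $U_\pm(x_*)=\pm1$. Since $x^8-x_0^8\le(x^2+x_0^2)(x^6-x_0^6)$, we have $V(x)-V(x_0)\le-c(x^6-x_0^6)$ on $I$. Using also $x^{3/2}\le x_0^{-7/2}x^5$, we get $\int_IJ^{-1}e^{2V/h}dx\le C/G$. By (17),
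$$|U_\pm\mp1|^2\le C\mathcal D(u)/G\quad\text{on }I.$$

For $x\in[x_0,x_0+l]$ and $|y|\le x^{3/2}+w$,
$$f\le(1-\theta)x_0^6+Ch-x_0^3y^2/2.$$
On these vertical segments, therefore, $\int e^{2f/h}dy\le Cwe^{2(1-\theta)x_0^6/h}$. Cauchy–Schwarz along them gives
$$\frac1l\int_{x_0}^{x_0+l}|U_+-U_-|^2dx\le C\mathcal D(u)/G .$$
Together these estimates give $\mathcal D(u)\ge cG$, which proves (i).

### Example (ii)

Write $f=F^2+V(x)$, where
$$V=x^{12}-x^{10},\qquad F=q_+q_-,\qquad q_\pm=|z|^2-x^2\pm2xz_1.$$
For large $R=|(x,z)|$,
$$(x,z)\cdot\nabla f=8F^2+12x^{12}-10x^{10}\ge cR^8,$$
while $f''=O(R^{10})$. So (C) holds.

The critical points of $F(1,\cdot)$ with nonzero value are $z=0$ and $z=\pm\sqrt3\,e_1$. All three are strict local maxima of $F(1,\cdot)^2$. Also $F(0,z)=|z|^4$. By homogeneity, every local minimum of $f$ lies on the cone $\{F=0\}$. Along the rays of this cone $f=V$. So the bottoms are the two connected sets $\{F=0,\ x=\pm x_*\}$, where $x_*^2=5/6$.

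The spheres $q_\pm(1,\cdot)=0$ meet transversally. Hence
$$\int e^{-2F(1,\zeta)^2/\varepsilon^2}d\zeta\asymp\varepsilon\log(1/\varepsilon)\qquad(0<\varepsilon\le1/2).$$
Put $\varrho=h^{1/8}$ and $\varepsilon(x)=(\varrho/x)^4$. Substituting $z=x\zeta$ gives, for $x\ge2\varrho$,
$$\int e^{-2F^2/h}dz\asymp J(x):=h^{1/2}x\log(x/\varrho).$$
In particular $M_1\asymp hL\,e^{2S/h}$. It remains to show that $h^{-2}\gamma_{12}\asymp h^{1/2}/\log L$.

*Upper bound.* On $[2\varrho,h^{1/10}]$ we have $|V|\le h$ and $\int dx/J\asymp h^{-1/2}\log L$. Take $u=u(x)$ rising from $0$ to $1$ on this interval, with $u'$ proportional to $1/J$. Then $\mathcal D(u)\le Ch^{1/2}/\log L$.

*Lower bound.* Near a point common to the two spheres, use coordinates $(q_+,q_-,\vartheta)$ for $\zeta$, with $\vartheta\in\mathbb R^3$. For a small fixed $r>0$ and $x\in I=[2\varrho,x_*]$, define $Z=x\zeta$ by
$$q_+=r\,\varepsilon(x)^{s_1},\qquad q_-=r\,s_2\,\varepsilon(x)^{1-s_1},\qquad\vartheta=r(s_3,s_4,s_5).$$
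Then $F^2\le Ch$, $|\partial_xZ|\le C$, and $|\det\partial_sZ|\asymp x^5\varepsilon\log(1/\varepsilon)\asymp J$. Since $V\le-x^{10}/6$ on $I$, (17) gives
$$(\operatorname{osc}_IU)^2\le Ch^{-1/2}(\log L)\,\mathcal D(u).$$
The same holds for the mirror tube in $x<0$. For admissible $u$, the two averages take the values $1$ and $0$ at $|x|=x_*$.

Finally, take the means of the two averages over $2\varrho\le|x|\le3\varrho$. They are integrals of $u$ against probability densities bounded by $C\varrho^{-6}$ in the ball $B(0,C\varrho)$, where $|f|\le Ch$. By Poincaré's inequality on this ball, their squared difference is at most $C\varrho^{-4}\mathcal D(u)=Ch^{-1/2}\mathcal D(u)$.

Hence $1\le Ch^{-1/2}(\log L)\,\mathcal D(u)$, which proves (ii). ∎
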